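# Roots of binary forms and failure of weak amenability

Claude

*Autonomous unpublished manuscript*

## 1. Multipliers and the constant $\Lambda(G)$

Throughout, groups are locally compact and second countable, and unitary representations are strongly continuous. The left regular representation of a group is written $\lambda$.

### 1.1. The Fourier algebra

The *Fourier algebra* $A(G)$ consists of the functions $\varphi=\langle\lambda(\cdot)\xi,\eta\rangle$, where $\xi,\eta\in L^2(G)$. The norm $\|\varphi\|_A$ is the least possible value of $\|\xi\|\,\|\eta\|$. It is a Banach algebra under pointwise multiplication, on which left and right translations act continuously and isometrically. Its compactly supported elements form a dense subspace $A_c(G)$, and for each compact set some element of $A_c(G)$ equals $1$ on that set. These facts are due to Eymard [9].

For $\varphi\in A(G)$, let $\|\varphi\|_{MA}$ be the norm of the operator $\psi\mapsto\varphi\psi$ on $A(G)$. Let $\|\varphi\|_{M_0A}$ be the completely bounded norm of the adjoint operator, which acts on the group von Neumann algebra. Then
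$$
\|\varphi\|_\infty\le\|\varphi\|_{MA}\le\|\varphi\|_{M_0A}\le\|\varphi\|_A. \tag{1.1.1}
$$

### 1.2. Bounded approximate units

An *approximate unit* is a net $(\varphi_i)$ in $A(G)$ such that $\|\varphi_i\psi-\psi\|_A\to0$ for every $\psi\in A(G)$. It is *multiplier bounded* if $\sup_i\|\varphi_i\|_{MA}<\infty$. The infimum of $\sup_i\|\varphi_i\|_{M_0A}$ over all approximate units is denoted by $\Lambda(G)$, and $G$ is *weakly amenable* if $\Lambda(G)<\infty$. By (1.1.1), a weakly amenable group has a multiplier bounded approximate unit.

We quote the following results.

**1.2.1.**

*(i) If $G$ is amenable, then $A(G)$ has an approximate unit with $\|\varphi_i\|_A\le1$. In particular $\Lambda(G)=1$.*

*(ii) $\Lambda(G_1\times G_2)=\Lambda(G_1)\Lambda(G_2)$, and $\Lambda(G/F)=\Lambda(G)$ if $F$ is a compact normal subgroup.*

*(iii) Let $G$ be a connected simple Lie group of real rank one with finite center. Then $\Lambda(G)$ equals $1$, $1$, $2n-1$ or $21$, according as $G$ is locally isomorphic to $\mathrm{SO}(1,n)$, $\mathrm{SU}(1,n)$, $\mathrm{Sp}(1,n)$ or $F_{4(-20)}$.*

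Part (i) is Leptin's theorem [15]. For (ii) see Cowling and Haagerup [6, §1]. Part (iii) is the main theorem of [6], which completes work of De Cannière and Haagerup [7] and of Cowling [4]. Parts (ii) and (iii) play no role in proving that a group fails to be weakly amenable. For that purpose we need only two standard observations.

**1.2.2.** *If $H$ is a closed amenable subgroup of $G$ and $\varphi\in A(G)$, then $\varphi|_H\in A(H)$ and $\|\varphi|_H\|_{A(H)}\le\|\varphi\|_{MA(G)}$.*

By Herz's restriction theorem [11, Thm. 1], restriction maps $A(G)$ onto $A(H)$, and the norm of $A(H)$ is the quotient norm. Hence $\|\varphi|_H\,\psi\|_{A(H)}\le\|\varphi\|_{MA(G)}\|\psi\|_{A(H)}$ for all $\psi\in A(H)$. Now let $\psi$ run through the approximate unit of 1.2.1(i).

**1.2.3.** *Suppose that $A(G)$ has a multiplier bounded approximate unit, and let $K$ be a compact subgroup of $G$. Then some net of $K$-bi-invariant functions in $A_c(G)$ is bounded in the $MA$ norm and tends to $1$ pointwise.*

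Testing against functions equal to $1$ on a given compact set shows that an approximate unit tends to $1$ uniformly on compact sets. By density and (1.1.1), there is an $MA$-bounded net in $A_c(G)$ with the same property. Replace each member $\varphi$ of this net by $x\mapsto\int_K\int_K\varphi(kxk')\,dk\,dk'$. This average converges in $A(G)$ and does not increase the $MA$ norm, since that norm is translation invariant.

### The theorem and its earlier proofs

Our aim is a short proof of the following theorem of Cowling, Dorofaeff, Seeger and Wright [5]. As in [5, §8], the group is connected. Analytic subgroups carry their own Lie group topologies.

**Main Theorem.** *Let $G$ be a connected real Lie group. Write its Lie algebra as $\mathfrak g=\mathfrak s\oplus\mathfrak r$, where $\mathfrak r$ is the radical and $\mathfrak s$ is a Levi subalgebra with simple ideals $\mathfrak s_1,\dots,\mathfrak s_m$. Let $S$ and $S_i$ be the analytic subgroups with Lie algebras $\mathfrak s$ and $\mathfrak s_i$, and assume that the center of $S$ is finite. Consider the conditions*

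$(*)$ *$S_i$ is compact;*

$(**)$ *$S_i$ is noncompact and of real rank one, and $[\mathfrak s_i,\mathfrak r]=0$.*

*If every index $i$ satisfies one of them, then $G$ is weakly amenable and $\Lambda(G)=\prod_{i=1}^m\Lambda(S_i)$, the factors being given by 1.2.1. If some index satisfies neither, then $A(G)$ has no multiplier bounded approximate unit, and so $G$ is not weakly amenable.*

The difficulty lies in the last assertion. Haagerup [10] proved it for $\mathrm{SL}(2,\mathbb R)\ltimes\mathbb R^2$ and $\mathrm{SL}(2,\mathbb R)\ltimes\mathrm H^1$, where $\mathrm H^n$ is the Heisenberg group of dimension $2n+1$. He deduced it for simple groups of higher rank with finite center. Dorofaeff [8] treated $\mathrm{SL}(2,\mathbb R)\ltimes\mathbb R^n$. The groups $\mathrm{SL}(2,\mathbb R)\ltimes\mathrm H^n$ were treated in [5] by a long analysis of singular oscillatory integrals. The general case was reduced there to these examples by means of coverings, closed subgroups and quotients.

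The simplest earlier route known to us is due to Ozawa [16] and Knudby [13]. Ozawa shows that an amenable closed normal subgroup of a weakly amenable group carries a mean invariant under both translations and conjugations. His proof uses the factorization of completely bounded maps, an extremal choice of approximate unit, polar decomposition in the predual of a von Neumann algebra, and the Powers–Størmer inequality. Knudby applies this result to lattices in the two families of semidirect products. To reach the Main Theorem, one must still pass from the $M_0A$ norm to the $MA$ norm, which [6, Prop. 1.6] permits, and carry out the structural reductions of [5] and [10].

We prove the last assertion directly in $G$, by showing that suitably bi-invariant functions satisfy
$$
\Big(\sum_{j\ge0}|\varphi(u_{2\cdot3^j})|^4\Big)^{1/4}\le C\,\|\varphi\|_{MA(G)}
$$
for a certain one-parameter subgroup $(u_b)$. Apart from 1.2.2, the analytic tools are Fourier analysis on abelian groups and the Cauchy–Schwarz inequality. There are two points. First, a character of $\mathbb R^{d+1}$ may be regarded as a binary form of degree $d$, and its roots can meet at most $d$ disjoint annuli. Second, taking the square of the modulus of a matrix coefficient removes a central character, so the Heisenberg case follows from the abelian one. Factors of higher rank and factors acting nontrivially on the radical are handled together, and no model subgroup has to be identified or shown to be closed.

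Several ingredients are borrowed. The plan of restricting bi-invariant functions to an amenable subgroup and exploiting the identity (2.1.1) is Haagerup's, and for $d=1$ Proposition 2.2.1 is a lacunary relative of [10, Lemma E]. Partitioning the dual of an abelian normal subgroup is familiar from work on property (T), such as Burger's [1]. So is the use of $\rho\otimes\bar\rho$ to remove a central character; see [3, §3.1] and [2]. The end of the proof of Proposition 4.1 shortens an argument of [5, §8]. The computation of $\Lambda(G)$ follows [5, §8] and [14, §5].

*Plan of the paper.* Section 2 treats the abelian case. Section 3 deduces the inequality above, and Section 4 proves the Main Theorem.

## 2. Matrix coefficients of a semidirect product

In this section $V$ is a real irreducible representation of $\mathrm{SL}(2,\mathbb R)$ of dimension $d+1\ge2$. The dual space $V^*$ carries the contragredient action, so that $\langle gf,gv\rangle=\langle f,v\rangle$.

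### 2.1. Roots of binary forms

For $b,t\in\mathbb R$ put
$$
n_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad 
k_t=\frac1{\sqrt{1+t^2}}\begin{pmatrix}t&1\\-1&t\end{pmatrix}\in\mathrm{SO}(2).
$$
Multiplying out, one finds that
$$
k_t\,n_{2t}\,(-k_t)=n_{-2t}. \tag{2.1.1}
$$

**Lemma 2.1.1.** *There are Borel sets $\Omega_t\subset V^*$, for $t\ge1$, with the following properties.*

*(i) No element of $V^*$ belongs to more than $d$ of the sets $\Omega_1,\Omega_3,\Omega_9,\dots$.*

*(ii) If $f\in V^*\setminus\{0\}$ and $t\ge1$, then at least one of $f$, $n_{-2t}f$, $k_tf$, $n_{2t}k_tf$ belongs to $\Omega_t$.*

**Proof.** Up to isomorphism there is only one real irreducible representation of dimension $d+1$. We may therefore identify $V^*$ with the real homogeneous polynomials of degree $d$ in $x=(x_1,x_2)^T$, with the action $(gf)(x)=f(g^{-1}x)$.

A *root* of a nonzero $f$ is a point $x_1/x_2\in\mathbb C\cup\{\infty\}$, where $x\in\mathbb C^2\setminus\{0\}$ and $f(x)=0$. There is at least one root, and there are at most $d$. The roots of $gf$ are the images of those of $f$ under the Möbius transformation defined by $g$. Set
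$$
\Omega_t=\{f\ne0:\ f\text{ has a root }w\text{ with }t\le|w|<3t\}.
$$
The forms with a root in a given compact set make up a closed subset of $V^*\setminus\{0\}$, so $\Omega_t$ is Borel. The annuli $3^j\le|w|<3^{j+1}$ are disjoint, which gives (i).

For (ii), let $w$ be a root of $f$, and put $c=w-t$ and $c'=k_tw+t$. The four forms in (ii) have, respectively, the roots
$$
c+t,\qquad c-t,\qquad c'-t,\qquad c'+t.
$$
Since $k_tw=(tw+1)/(t-w)$, we have $c'=-(1+t^2)/c$ on the Riemann sphere. So one of $c,c'$, call it $a$, is finite and satisfies $|a|\le\sqrt{1+t^2}<2t$. Both $|a+t|$ and $|a-t|$ are then less than $3t$, and the larger of them is at least $t$. ∎

### 2.2. A square sum estimate

Let $V\rtimes\mathbb R$ be the group of pairs $(v,b)$ with the product $(v,b)(v',b')=(v+n_bv',b+b')$.

**Proposition 2.2.1.** *Let $\sigma$ be a unitary representation of $V\rtimes\mathbb R$, and let $\psi=\langle\sigma(\cdot)\xi,\eta\rangle$. Assume that*

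*(a) $\psi(v,2t)=\psi(k_tv,-2t)$ for all $v\in V$ and $t\ge1$;*

*(b) $\psi(\cdot,b)$ has compact support for each $b\in\mathbb R$.*

*Then*
$$
\Big(\sum_{j\ge0}|\psi(0,2\cdot3^j)|^2\Big)^{1/2}\le4\sqrt d\;\|\xi\|\,\|\eta\|.
$$

**Proof.** By the spectral theorem, $\sigma(v,0)=\int_{V^*}e^{i\langle f,v\rangle}\,dE(f)$ for a unique projection-valued measure $E$ on $V^*$. Write $U_b=\sigma(0,b)$. Since $U_b\,\sigma(v,0)\,U_b^{-1}=\sigma(n_bv,0)$, uniqueness gives $U_bE(B)U_b^{-1}=E(n_bB)$ for every Borel set $B$. Consider the complex measures
$$
\mu_b(B)=\langle E(B)U_b\xi,\eta\rangle=\langle U_bE(n_{-b}B)\xi,\,E(B)\eta\rangle .
$$
They satisfy $\psi(v,b)=\int e^{i\langle f,v\rangle}\,d\mu_b(f)$ and
$$
|\mu_b(B)|\le\|E(n_{-b}B)\xi\|\;\|E(B)\eta\|. \tag{2.2.1}
$$
A measure is determined by its Fourier transform, so (a) says that $\mu_{2t}(B)=\mu_{-2t}(k_tB)$. By (b), the Fourier transform of $\mu_b$ is integrable. Hence $\mu_b$ is absolutely continuous, and $\mu_b(\{0\})=0$.

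Fix $t\ge1$. By Lemma 2.1.1(ii), we can partition $V^*\setminus\{0\}$ into Borel sets $B_1,\dots,B_4$ such that $B_1$, $n_{-2t}B_2$, $k_tB_3$ and $n_{2t}k_tB_4$ are all contained in $\Omega_t$. Then
$$
\psi(0,2t)=\mu_{2t}(B_1)+\mu_{2t}(B_2)+\mu_{-2t}(k_tB_3)+\mu_{-2t}(k_tB_4).
$$
Applying (2.2.1) to each term, we obtain
$$
|\psi(0,2t)|\le2\,\|\xi\|\,\|E(\Omega_t)\eta\|+2\,\|E(\Omega_t)\xi\|\,\|\eta\|. \tag{2.2.2}
$$
By Lemma 2.1.1(i), $\sum_j\|E(\Omega_{3^j})\zeta\|^2\le d\,\|\zeta\|^2$ for every vector $\zeta$. It remains to put $t=3^j$ in (2.2.2) and take $\ell^2$ norms. ∎

## 3. An inequality for multipliers

### 3.1. Decomposition along a central subgroup

Let $Z$ be a closed central subgroup of a group $H$, and let $dz$ and $d\chi$ be dual Haar measures on $Z$ and $\widehat Z$. For $\varphi\in A_c(H)$ and $\chi\in\widehat Z$, put
$$
\varphi^\chi(x)=\int_Z\varphi(xz)\,\overline{\chi(z)}\,dz .
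$$
The next lemma is the usual decomposition of the regular representation over $\widehat Z$.

**Lemma 3.1.1.** *For almost every $\chi$ we have $\varphi^\chi=\langle\rho_\chi(\cdot)\xi_\chi,\eta_\chi\rangle$, where $\rho_\chi$ is a unitary representation of $H$ in which $Z$ acts by the character $\chi$. Moreover,*
$$
\int_{\widehat Z}\|\xi_\chi\|\,\|\eta_\chi\|\,d\chi\le\|\varphi\|_{A(H)}
\qquad\text{and}\qquad
\varphi(x)=\int_{\widehat Z}\varphi^\chi(x)\,d\chi\quad(x\in H).
$$

**Proof.** Normalize the left Haar measure of $H/Z$ so that $\int_H=\int_{H/Z}\int_Z$. Let $\mathcal H_\chi$ be the Hilbert space of measurable functions $F$ on $H$ with $F(xz)=\overline{\chi(z)}F(x)$ and $\int_{H/Z}|F|^2<\infty$. Let $\rho_\chi$ act on it by left translation. As $Z$ is central, $\rho_\chi(z)=\chi(z)I$.

For $\xi\in C_c(H)$, the function $\xi_\chi(x)=\int_Z\xi(xz)\chi(z)\,dz$ lies in $\mathcal H_\chi$. By Plancherel's theorem on $Z$, the map $\xi\mapsto(\xi_\chi)$ extends to an isometry of $L^2(H)$ into $\int^\oplus\mathcal H_\chi\,d\chi$. This isometry commutes with left translations.

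Write $\varphi=\langle\lambda(\cdot)\xi,\eta\rangle$ with $\|\xi\|\,\|\eta\|=\|\varphi\|_{A(H)}$. The asserted inequality follows from the Cauchy–Schwarz inequality. Also
$$
\varphi(xz)=\int_{\widehat Z}\chi(z)\,\langle\rho_\chi(x)\xi_\chi,\eta_\chi\rangle\,d\chi\qquad(x\in H,\ z\in Z). \tag{3.1.1}
$$
For fixed $x$ the left side is integrable in $z$, so Fourier inversion gives $\varphi^\chi(x)=\langle\rho_\chi(x)\xi_\chi,\eta_\chi\rangle$ for almost every $\chi$. Outside a single null set of characters, this holds for all $x$ in a countable dense subset of $H$, and hence for all $x$ by continuity. The last assertion is (3.1.1) with $z=e$. ∎

### 3.2. The main estimate

Let $G$ be a Lie group with Lie algebra $\mathfrak g$. Suppose that $\mathfrak l$ is a subalgebra of $\mathfrak g$, identified with $\mathfrak{sl}(2,\mathbb R)$. Suppose also that $V\subset\mathfrak g$ is an irreducible $\operatorname{ad}\mathfrak l$-module of dimension $d+1\ge2$ such that
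$$
\mathfrak z:=[V,V]\quad\text{commutes with $\mathfrak l$ and with $V$.} \tag{3.2.1}
$$
The case $\mathfrak z=0$ is allowed. The action of $\mathfrak l$ on $V$ integrates to a representation of $\mathrm{SL}(2,\mathbb R)$, to which Section 2 applies. Define $X,W\in\mathfrak l$ and $u_b\in G$ by
$$
X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad W=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad u_b=\exp(bX).
$$

**Proposition 3.2.1.** *If $\varphi\in A_c(G)$ is invariant under left and right translation by $\exp(\mathbb RW)$, then*
$$
\Big(\sum_{j\ge0}|\varphi(u_{2\cdot3^j})|^4\Big)^{1/4}\le2\,d^{1/4}\,\|\varphi\|_{MA(G)}.
$$

**Proof.** By (3.2.1), $\mathbb RX+V+\mathfrak z$ is a solvable subalgebra in which $\mathfrak z$ is central. Let $H$ be the closure of the corresponding analytic subgroup, and let $Z$ be the closure of $\exp\mathfrak z$. Then $H$ is solvable, hence amenable. The subgroup $Z$ is central in $H$ and commutes with $\exp\mathfrak l$.

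Put $\iota(v,b)=\exp(v)\,u_b$. For $v,v'\in V$ we have
$$
\exp v\,\exp v'=\exp(v+v')\exp\big(\tfrac12[v,v']\big),\qquad u_b\exp(v)\,u_{-b}=\exp(n_bv).
$$
So $\iota$ induces a continuous homomorphism $V\rtimes\mathbb R\to H/Z$.

Apply Lemma 3.1.1 to $\varphi|_H$, and fix $\chi$ outside the exceptional null set. The representation $\rho_\chi\otimes\overline{\rho_\chi}$ is trivial on $Z$, so its composition with $\iota$ is a unitary representation $\sigma$ of $V\rtimes\mathbb R$. It has the matrix coefficient
$$
\psi(v,b):=|\varphi^\chi(\iota(v,b))|^2=\big\langle\sigma(v,b)(\xi_\chi\otimes\overline{\xi_\chi}),\ \eta_\chi\otimes\overline{\eta_\chi}\big\rangle .
$$
We check that $\psi$ satisfies the two hypotheses of Proposition 2.2.1.

(a) For $t\in\mathbb R$, define $\omega\in(0,\pi)$ by $\cot\omega=t$. In $\mathrm{SL}(2,\mathbb R)$ we have $k_t=\exp(\omega W)$, and (2.1.1) reads
$$
\exp(\omega W)\exp(2tX)\exp((\omega-\pi)W)=\exp(-2tX).
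$$
This identity also holds in the universal cover of $\mathrm{SL}(2,\mathbb R)$, since there the two sides are continuous lifts of the same path and agree at $t=0$. It therefore holds in $G$. Consequently
$$
\exp(\omega W)\;\iota(v,2t)\,z\;\exp((\omega-\pi)W)=\iota(k_tv,-2t)\,z\qquad(v\in V,\ z\in Z).
$$
Apply $\varphi$ and integrate against $\overline{\chi(z)}$. This gives (a).

(b) Fix $b$. If $\psi(v,b)\ne0$, then for some $z\in Z$ the element $\exp(v)z$ lies in the compact set $(\operatorname{supp}\varphi)\,u_{-b}$. For $T\in\mathfrak l$, condition (3.2.1) gives
$$
\operatorname{Ad}(\exp(v)z)\,T-T=[v,T]+\tfrac12[v,[v,T]].
$$
The first term on the right lies in $V$ and the second in $\mathfrak z$. Since $\mathfrak l$ annihilates no nonzero vector of $V$, we have $V\cap\mathfrak z=0$. Hence, for each $T$, the vector $[v,T]$ is bounded on the set where $\psi(v,b)\ne0$. If $T_1,T_2,T_3$ is a basis of $\mathfrak l$, the linear map $v\mapsto([v,T_1],[v,T_2],[v,T_3])$ is injective on $V$. So that set is bounded, which gives (b).

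Proposition 2.2.1 now yields, after taking square roots,
$$
\Big(\sum_{j\ge0}|\varphi^\chi(u_{2\cdot3^j})|^4\Big)^{1/4}\le2\,d^{1/4}\,\|\xi_\chi\|\,\|\eta_\chi\| .
$$
Integrate over $\chi$. By Minkowski's inequality and Lemma 3.1.1, the $\ell^4$ norm of the sequence $(\varphi(u_{2\cdot3^j}))_{j\ge0}$ is at most $2d^{1/4}\|\varphi|_H\|_{A(H)}$. Since $H$ is amenable, 1.2.2 completes the proof. ∎

*Remark.* The estimate gives a rate of divergence. If $\varphi$ is as in the proposition and $|\varphi(u_b)|\ge\frac12$ for $0\le b\le3^J$, where $J$ is a positive integer, then $\|\varphi\|_{MA}\ge\frac14(J/d)^{1/4}$.

## 4. Weak amenability of Lie groups

We return to the notation of the Main Theorem. The groups $S_i$ commute with one another and generate $S$. The center of each $S_i$ thus lies in the center of $S$, and is finite.

Suppose first that every index satisfies $(*)$ or $(**)$, and let $I$ be the set of those satisfying $(**)$. Let $M$ be the analytic subgroup with Lie algebra $\mathfrak r+\sum_{i\notin I}\mathfrak s_i$. The quotient of $M$ by its radical is a continuous image of the compact group $\prod_{i\notin I}S_i$, so $M$ is amenable.

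The groups $M$ and $S_i$ $(i\in I)$ commute with one another. Hence multiplication
$$
M\times\prod_{i\in I}S_i\longrightarrow G
$$
is a homomorphism. It induces an isomorphism of Lie algebras, so it is a covering of $G$. Suppose that $(x,(s_i))$ is in its kernel. Then each $s_i$ is a product of elements commuting with $S_i$, and so is central in $S_i$, while $x$ is determined by the $s_i$. The kernel is therefore finite, and 1.2.1 gives
$$
\Lambda(G)=\Lambda(M)\prod_{i\in I}\Lambda(S_i)=\prod_{i=1}^m\Lambda(S_i)<\infty .
$$

Suppose next that some index $i$ satisfies neither condition. Let $\theta$ be a Cartan involution of $\mathfrak s_i$, with Cartan decomposition $\mathfrak s_i=\mathfrak k\oplus\mathfrak p$. Since $S_i$ has finite center, the analytic subgroup $K$ with Lie algebra $\mathfrak k$ is compact [12, Thm. 6.31]. As $S_i$ is not compact, $\mathfrak p\ne0$. Further, either $[\mathfrak s_i,\mathfrak r]\ne0$ or $\mathfrak s_i$ has real rank at least two.

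**Proposition 4.1.** *In this situation there are $\mathfrak l\subset\mathfrak s_i$ and $V\subset\mathfrak g$ as in Section 3.2, with $W\in\mathfrak k$.*

Granting this, suppose that $A(G)$ has a multiplier bounded approximate unit. By 1.2.3, there is an $MA$-bounded net of $K$-bi-invariant functions in $A_c(G)$ tending to $1$ pointwise. By Proposition 3.2.1, the sums $\sum_{j\ge0}|\varphi(u_{2\cdot3^j})|^4$ are bounded along this net. This is impossible, because every term tends to $1$. The Main Theorem therefore follows from Proposition 4.1, which we now prove.

**Proof of Proposition 4.1.** Let $\mathfrak a$ be a maximal abelian subspace of $\mathfrak p$, let $\alpha$ be a restricted root, and let $X\ne0$ be a root vector for $\alpha$. After rescaling $X$, the span $\mathfrak l$ of $X$, $\theta X$ and $[X,\theta X]$ is identified with $\mathfrak{sl}(2,\mathbb R)$ by
$$
X\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \theta X\mapsto\begin{pmatrix}0&0\\-1&0\end{pmatrix};
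$$
see [12, Prop. 6.52]. Then $\theta\mathfrak l=\mathfrak l$ and $W=X+\theta X\in\mathfrak k$.

We claim that *some solvable subalgebra of $\mathfrak g$ is normalized but not centralized by $\mathfrak l$.*

If $[\mathfrak s_i,\mathfrak r]\ne0$, then the simple algebra $\mathfrak s_i$ acts faithfully on $\mathfrak r$, and $\mathfrak r$ is such a subalgebra.

Otherwise $\dim\mathfrak a\ge2$, and we may choose $T_0\in\mathfrak a\setminus\{0\}$ with $\alpha(T_0)=0$. Split $\mathfrak s_i=\mathfrak n_-\oplus\mathfrak c\oplus\mathfrak n_+$ according as the eigenvalues of $\operatorname{ad}T_0$ are negative, zero or positive. Then $\mathfrak l\subset\mathfrak c$, and $\mathfrak n_+$ and $\mathfrak n_-=\theta\mathfrak n_+$ are nonzero nilpotent subalgebras normalized by $\mathfrak c$. The subalgebra they generate is thus a nonzero ideal, and so equals $\mathfrak s_i$. If $\mathfrak l$ centralized $\mathfrak n_+$, then, applying $\theta$, it would centralize $\mathfrak n_-$ and hence all of $\mathfrak s_i$. This is absurd, so $\mathfrak n_+$ is a subalgebra of the required kind, and the claim is proved.

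Among the subalgebras in the claim, choose $\mathfrak n$ of least dimension. The subalgebra $[\mathfrak n,\mathfrak n]$ is solvable, smaller than $\mathfrak n$, and normalized by $\mathfrak l$. It is therefore centralized by $\mathfrak l$. By complete reducibility, $\mathfrak n$ contains a nontrivial irreducible $\mathfrak l$-module $V$, and $\dim V\ge2$.

The space $\mathfrak z=[V,V]$ lies in $[\mathfrak n,\mathfrak n]$, so it commutes with $\mathfrak l$. For $U\in\mathfrak z$, $T\in\mathfrak l$ and $v\in V$, the Jacobi identity then gives
$$
[U,[T,v]]=[T,[U,v]]=0,
$$
because $[U,v]\in[\mathfrak n,\mathfrak n]$. Since $V=[\mathfrak l,V]$, it follows that $\mathfrak z$ commutes with $V$. This is (3.2.1). ∎
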